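\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.3in]{geometry}

\title{Sum-product estimates for polynomials beyond the exponent $5/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand*{\F}{\mathbb{F}}
\newcommand*{\K}{\mathbb{K}}
\newcommand*{\Lbb}{\mathbb{L}}
\newcommand*{\D}{\mathcal{D}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\veps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a polynomial of degree $d\geq 2$ over $\F_p$. We show that both
$\abs{A+A}+\abs{f(A)+f(A)}$ and $\abs{AA}+\abs{f(A)+f(A)}$ are at least
$\abs{A}^{75/58-o(1)}/d^{23/29}$ whenever $\abs{A}\leq d\sqrt{p}$. The previous exponent was $5/4$.
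For fixed $d$ we exceed $5/4$ for all $\abs{A}\leq p^{2/3-\veps}$, which is the whole range where
this is possible.

The main tool is an incidence bound with optimal dependence on the degree.
\end{abstract}

\section{Introduction and statement of the results}
\paragraph{Sum-product estimates.}
For subsets $A,B$ of a field, $A+B$ and $AB$ denote the sets of pairwise sums and products, $k*A$ is the
$k$-fold sumset, and $f(A)=\{f(a):a\in A\}$. We write $X\ll Y$ if $X\leq CY$, and $X\lesssim Y$ if
$X\leq C(\log_2 2\abs{A})^C\,Y$. In both cases $C$ is absolute. In particular, it never depends on the
degree of a polynomial.

Bukh and Tsimerman \cite[Theorem~1]{bt} proved that a non-linear polynomial cannot preserve additive
structure: if $f\in\F_p[X]$ has degree $d\geq 2$, and $\abs{A}\leq\sqrt{p}$, then
\begin{equation}\label{btsum}
\abs{A+A}+\abs{f(A)+f(A)}\gg \abs{A}^{1+1/(16\cdot 6^d)}.
\end{equation}
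For $f$ with $k$ terms and $p^{4/r}d^{40r}\leq\abs{A}\leq\sqrt{p}$ they also showed \cite[Theorem~3]{bt} that
\begin{equation}\label{btprod}
\abs{AA}+\abs{f(A)+f(A)}\gg \abs{A}^{1+\veps},\qquad \veps=(5000(r+k)^2\log_2 d)^{-k},
\end{equation}
and they suggested that the exponents in such estimates ought to be independent of~$d$.

Recently Lewko \cite{lewko}, and independently Miao and Xie \cite{miaoxie}, proved the
Szemer\'edi--Trotter theorem in $\F_p^2$. Le Quang-Ham \cite{le} extended it to two-parameter families of
algebraic curves, and deduced \cite[Corollary~8.13]{le} that for $2\leq d<p$
\begin{equation}\label{lebound}
\abs{A+A}\abs{f(A)+f(A)}\gg_d \min(\abs{A}^{5/2},p\abs{A}),
\end{equation}
where the constant depends on $d$. This gives the exponent $5/4$ in \eqref{btsum}, which appears to be the
best on record for general $f$. For the related set $A+f(A)$ with $f$ quadratic, Zhi \cite{zhi} obtained the
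exponent $49/38$, which Stevens and Warren \cite{sw} had established for convex functions of a real variable.

In this paper we go past $5/4$ in both \eqref{btsum} and \eqref{btprod}, for every polynomial. To treat the
two problems at once, we make the following convention.
\begin{definition}
Let $f\in\F_p[X]$ have degree $d$. The pair $(\circ,f)$ is \emph{admissible} if either $\circ$ is addition and
$d\geq 2$, or $\circ$ is multiplication and $d\geq 1$.
\end{definition}

\paragraph{Small sets.}
Our main result is the following.
\begin{theorem}\label{smallthm}
Let $(\circ,f)$ be admissible. Then every $A\subset\F_p$ with $1\leq\abs{A}\leq d\sqrt{p}$ satisfies
\begin{equation*}
\abs{A\circ A}\abs{f(A)+f(A)}\gtrsim \abs{A}\,(\abs{A}/d)^{46/29}.
\end{equation*}
In particular, $\abs{A\circ A}+\abs{f(A)+f(A)}\gtrsim \abs{A}^{75/58}/d^{23/29}$.
\end{theorem}
Here $75/58=1.293\ldots$, and there is growth for degrees as large as $\abs{A}^{17/46-\veps}$. In contrast to
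\eqref{btprod}, the number of terms of $f$ plays no role, and $\abs{A}$ need not exceed a power of~$p$. For
multiplication the power of $d$ in the first inequality cannot be lowered: if $f=x^d$ and $A$ is a subgroup of
$\F_p^*$ of order $d$, then both sides are equal to~$d$.

Garaev's construction \cite{garaev} limits what can be true. Let $n\leq p/2$ and $M=\lceil\sqrt{pn}\,\rceil$,
and take an arithmetic or a geometric progression of length $M$, according to~$\circ$. By averaging, $f$ maps at
least $M^2/p\geq n$ of its elements into some interval of length $M$. So, for every $f$ there is a set $A$ of
size $n$ with
\begin{equation}\label{garaevexample}
\abs{A\circ A}+\abs{f(A)+f(A)}\ll\sqrt{p\abs{A}}.
\end{equation}
Hence no exponent above $3/2$ is valid for all $\abs{A}\leq\sqrt{p}$. We have not been able to reach $3/2$ with
two summands, but it is the limiting exponent when more summands are allowed. Write $A^{\circ k}$ for
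$A\circ\dotsb\circ A$ with $k$ terms.
\begin{theorem}\label{manythm}
Under the assumptions of Theorem~\ref{smallthm}, for every $k\geq 1$ we have
\begin{equation*}
\abs{A^{\circ k}}\,\abs{k*f(A)}\gg \abs{A}\,(\abs{A}/d)^{2-2^{1-k}}.
\end{equation*}
\end{theorem}

\paragraph{Large sets.}
By \eqref{garaevexample}, the bound \eqref{lebound} is sharp for $\abs{A}\geq p^{2/3}$. Theorem~\ref{smallthm}
and the next result improve it by a power of $\abs{A}$ for all $\abs{A}\leq p^{2/3-\veps}$.
\begin{theorem}\label{largethm}
Let $(\circ,f)$ be admissible, and $A\subset\F_p$. Then
\begin{equation*}
\abs{A\circ A}\abs{f(A)+f(A)}\gtrsim
\begin{cases}
\abs{A}\,(\abs{A}/d)^{36/29}p^{5/29},&\text{if }dp^{1/2}\leq\abs{A}\leq dp^{2/3},\\
\abs{A}\,p,&\text{if }\abs{A}\geq dp^{2/3}.
\end{cases}
\end{equation*}
\end{theorem}

\paragraph{Incidences.}
The general incidence bound of \cite[Theorem~1.2]{le} has a constant of order $d^{11}$ for families of degree
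$d$. For the families that we need, we determine the correct dependence on~$d$.
\begin{theorem}\label{incthm}
Let $\K$ be a field of characteristic $p$, with $p=\infty$ in characteristic zero. Suppose that
$\Phi\in\K[s,t]$ has degree at most $d$ in each variable, and $\partial_s\partial_t\Phi\neq 0$. Call $(s,x)$ and
$(t,y)$ \emph{incident} if $y=x+\Phi(s,t)$. Then for finite $X,Y\subset\K^2$ the number of incident pairs in
$X\times Y$ is
\begin{equation*}
I(X,Y)\ll (d\abs{X}\abs{Y})^{2/3}+d\abs{X}+d\abs{Y}+\abs{X}\abs{Y}/p.
\end{equation*}
\end{theorem}
The power of $d$ is optimal in each of the four terms. Indeed, let $\K$ be algebraically closed, $p\nmid d$,
and $\Phi=(st)^d$. Start from a configuration of points with non-zero abscissas and lines with finite non-zero
slopes. Extracting all $d$'th roots of the abscissas and slopes multiplies $\abs{X}$ and $\abs{Y}$ by $d$. It
multiplies the number of incidences, and each term of the bound, by~$d^2$.

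Sections~\ref{sec_anal} and \ref{sec_alg} contain the analytic and the algebraic lemmas. Theorem~\ref{incthm} is
proved in Section~\ref{sec_inc}, and Theorems~\ref{smallthm}--\ref{largethm} are deduced from it in
Section~\ref{sec_sets}. We close with a conjecture and some remarks.

\section{Analytic tools}\label{sec_anal}
In this section $B$ is a non-empty subset of a finite abelian group, and $\lesssim$ hides powers of
$\log_2 2\abs{B}$. Norms and convolutions are taken with respect to the counting measure. Let $r_{V-U}(x)$ be the
number of pairs $(u,v)\in U\times V$ with $v-u=x$, and put $r_C=r_{C-C}$. For $1\leq N\leq\infty$ define
\begin{equation}\label{lambdadef}
\lambda_N(B)=\max_{U,V}\ (\abs{U}\abs{V})^{-2/3}\sum_{x\in B}r_{V-U}(x),
\end{equation}
where $U$ and $V$ range over the non-empty sets with $\abs{U}\leq N$. This quantity is non-decreasing in both $N$
and $B$. Up to logarithms, $\lambda_\infty(B)^3/\abs{B}^2$ is what Bloom \cite{bloom} calls the control of~$B$.

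\begin{lemma}\label{normlemma}
For every non-empty $U$ we have $\norm{1_B*1_U}_3\lesssim\lambda_{\abs{U}}(B)\abs{U}^{2/3}$. For every function
$g$ with values in $\{0,1,\dotsc,\abs{B}\}$ we have $\norm{1_B*g}_3\lesssim\lambda_\infty(B)\norm{g}_{3/2}$.
\end{lemma}
\begin{proof}
Let $V=\{v:1_B*1_U(v)\geq\Delta\}$. Then $\Delta\abs{V}\leq\lambda_{\abs{U}}(B)(\abs{U}\abs{V})^{2/3}$, that is,
$\Delta^3\abs{V}\leq\lambda_{\abs{U}}(B)^3\abs{U}^2$. Summing over the powers of two $1\leq\Delta\leq\abs{B}$ gives
the first claim. The second follows by applying the first to the dyadic level sets of~$g$.
\end{proof}

The next lemma is Cushman's bound \cite{cushman} for sums of convex sets, which builds on work of Schoen and
Shkredov \cite{ss} and of Rudnev and Stevens \cite{rs}. It is stated in terms of a single control parameter in
\cite[Lemma~5.1]{zwz}. We need to keep two parameters apart, and so we give the proof.
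\begin{lemma}\label{sumsetlemma}
If $\abs{B}=b$, then $\abs{B+B}^{29}\,\lambda_b(B)^{36}\,\lambda_\infty(B)^{15}\gtrsim b^{63}$.
\end{lemma}
\begin{proof}
Write $M=\abs{B+B}$, $\lambda_b=\lambda_b(B)$, $\lambda_\infty=\lambda_\infty(B)$, and
$\ell=\lfloor 2\log_2 b\rfloor+1$. For non-empty $C\subset B$ let $P(C)$ be the set of elements that have at least
$\abs{C}^2/(8\ell M)$ representations as a sum of two elements of $C$. Let $C'$ be the set of $c\in C$ for which at
most $\abs{C}/4$ elements of $c+C$ lie outside $P(C)$. At most $\abs{C}^2/(8\ell)$ pairs from $C$ have their sum
outside $P(C)$, and so $\abs{C\setminus C'}\leq\abs{C}/(2\ell)$. Thus the first $\ell+1$ terms of the sequence
$B,B',B'',\dotsc$ have at least $b/2$ elements. As $1\leq\norm{r_C}_{3/2}\leq b^2<2^\ell$, some term $C$ satisfies
\begin{equation*}
\abs{C'}\geq b/2\qquad\text{and}\qquad\norm{r_C}_{3/2}\leq 2\norm{r_{C'}}_{3/2}.
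\end{equation*}
Fix this $C$, and put $P=P(C)$ and $R=\norm{r_{C'}}_{12/7}$. By H\"older's inequality and Lemma~\ref{normlemma},
\begin{equation}\label{twonorms}
\norm{r_C}_{3/2}\leq 2\norm{r_{C'}}_1^{1/5}R^{4/5}\leq 2b^{2/5}R^{4/5},
\qquad \norm{r_C}_3^3\lesssim\lambda_b^3b^2.
\end{equation}

Let $\Delta\geq 1$ and $D=\{x:r_{C'}(x)\geq\Delta\}$. There are at least $\Delta\abs{D}b/4$ triples
$(c_0,c_1,c_2)\in C\times C'\times C'$ with $c_1-c_2\in D$ and $c_0+c_1,\,c_0+c_2\in P$. If two triples give the
same pair $(c_0+c_1,c_0+c_2)$, then $c_0-c_0'=c_1'-c_1=c_2'-c_2$. So, by the Cauchy--Schwarz inequality,
\begin{equation}\label{triples}
(\Delta\abs{D}b)^2\ll\norm{r_C}_3^3\cdot\#\{(s_1,s_2)\in P^2:s_1-s_2\in D\}.
\end{equation}
Write $s_1$ and $s_2$ as sums of two elements of $C$ in all possible ways. This shows that the last factor is
\begin{equation*}
\lesssim \frac{M^2}{b^4}\sum_x(1_C*r_C)(x)\,(1_C*1_D)(x)
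\leq\frac{M^2}{b^4}\norm{1_C*r_C}_3\,\norm{1_C*1_D}_3^{1/2}\,\norm{1_C*1_D}_1^{1/2}.
\end{equation*}
By Lemma~\ref{normlemma} this is $\lesssim M^2b^{-7/2}\lambda_\infty^{3/2}\norm{r_C}_{3/2}\abs{D}^{5/6}$. Together
with \eqref{twonorms} and \eqref{triples} we obtain
\begin{equation*}
\bigl(\Delta\abs{D}^{7/12}\bigr)^2\lesssim\lambda_b^3\lambda_\infty^{3/2}M^2b^{-31/10}R^{4/5}.
\end{equation*}
For some power of two $\Delta$ the left side is $\gtrsim R^2$, whence
$R^{12}\lesssim\lambda_b^{30}\lambda_\infty^{15}M^{20}b^{-31}$. Finally, $\norm{r_{C'}}_2^2\geq\abs{C'}^4/M$ by
Cauchy--Schwarz, and H\"older's inequality gives
\begin{equation*}
b^{36}M^{-9}\ll\norm{r_{C'}}_2^{18}\leq R^{12}\norm{r_{C'}}_3^6
\lesssim\lambda_b^{36}\lambda_\infty^{15}M^{20}b^{-27}.\qedhere
\end{equation*}
\end{proof}

\section{Algebraic tools}\label{sec_alg}
\begin{lemma}[B\'ezout's theorem in $\mathbb{P}^1\times\mathbb{P}^1$, {\cite[Chapter~IV, \S2.1]{shafarevich}}]
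\label{bezout}
If $\Lbb$ is a field, and $H_1,H_2\in\Lbb[s,x]$ are non-zero and coprime, then
\begin{equation*}
\dim_{\Lbb}\Lbb[s,x]/(H_1,H_2)\leq\deg_sH_1\deg_xH_2+\deg_xH_1\deg_sH_2.
\end{equation*}
\end{lemma}

Let $\K$ and $\Phi$ be as in Theorem~\ref{incthm}, and consider the derivation
\begin{equation*}
\D=\partial_s-(\partial_s\Phi)\,\partial_x
\end{equation*}
of $\K[s,t,x]$. In the variables $s$, $t$ and $y=x+\Phi(s,t)$ it is the partial derivative with respect to $s$,
and so it lowers the degree in~$s$. Therefore a non-zero polynomial $P$ divides $\D P$ only if $\D P=0$. The
polynomials with $\D P=0$ are handled by the next lemma. It restricts only the degree in $x$, which is why the last
term in Theorem~\ref{incthm} carries no power of~$d$.

\begin{lemma}\label{invariantlemma}
Suppose $G\in\K[s,t,x]$ satisfies $\D G=0$ and $\deg_xG<p$, and is not divisible by $s-s_0$ for any $s_0\in\K$.
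Then there are at most $\deg_sG$ pairs $(s_0,x_0)\in\K^2$ for which $G(s_0,t,x_0)$ is the zero polynomial.
\end{lemma}
\begin{proof}
Let $\psi(s)t^e$ be the leading term of $\partial_s\Phi$ as a polynomial in $t$. Since
$\partial_s\partial_t\Phi\neq0$, we have $e\geq 1$. Write $G=\sum_jG_j(s,t)x^j$. The equation $\D G=0$ says that
\begin{equation*}
\partial_sG_j=(j+1)(\partial_s\Phi)\,G_{j+1}\qquad\text{for all }j\geq 0.
\end{equation*}
As $\deg_xG<p$, it follows that $G_0\neq 0$ and $\deg_tG_j\leq E-je$, where $E=\deg_tG_0$. Let $g_j(s)$ be the
coefficient of $t^{E-je}$ in $G_j$. Then $g_0\neq 0$ and $g_j'=(j+1)\psi g_{j+1}$. Hence the $i$'th derivative of
$g_0$ lies in the ideal generated by $g_0,\dotsc,g_i$.

Fix $s_0$, and suppose that it occurs in $\mu\geq 1$ of the pairs. Then $G(s_0,t,x)$ is a non-zero polynomial of
the form $P(x)Q(t,x)$ with $\deg P=\mu$. In particular, $\mu<p$. Give $t$ weight $1$, and $x$ weight~$e$. The
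weighted degree of $G(s_0,t,x)$ is at most $E$, and so that of $Q$ is at most $E-\mu e$. Thus
$\deg_tG(s_0,t,x)\leq E-\mu e$, which implies that $g_j(s_0)=0$ for all $j<\mu$. Consequently $g_0$ and its first
$\mu-1$ derivatives vanish at $s_0$. Since $\mu<p$, the root $s_0$ of $g_0$ has multiplicity at least~$\mu$.
Summing over $s_0$, we see that the number of pairs is at most $\deg g_0\leq\deg_sG$.
\end{proof}

\section{Incidences}\label{sec_inc}
We follow the scheme introduced by Lewko \cite{lewko} and adapted to curves in \cite{le}. One interpolates by a
polynomial in three variables, shows that many incidences force contact of high order, and bounds the total contact
by B\'ezout's theorem. The sharp dependence on $d$ comes from allowing the degree in $s$ to be $d$ times the degree
in $x$, and from Lemma~\ref{invariantlemma}.

\begin{lemma}\label{richlemma}
Let $k\geq d$ be an integer with $kp>2\abs{Y}$. Then the number of $(s_0,x_0)\in\K^2$ that are incident to more
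than $3k$ points of $Y$ is at most
\begin{equation*}
2d\abs{Y}/k+24d^2\abs{Y}^2/k^3.
\end{equation*}
\end{lemma}
\begin{proof}
We may assume that $\abs{Y}>3k$. Put $h=\lfloor 2\abs{Y}/k\rfloor$, so that $1\leq h<p$. Say that
$F\in\K[s,t,x]$ \emph{kills} a point $(t_0,y_0)$ if
\begin{equation}\label{kills}
F\bigl(s,t_0,y_0-\Phi(s,t_0)\bigr)=0\quad\text{in }\K[s].
\end{equation}
The polynomials with $\deg_sF\leq dh$, $\deg_tF\leq k$ and $\deg_xF\leq h$ form a space of dimension
$(dh+1)(k+1)(h+1)>(2dh+1)\abs{Y}$. On this space \eqref{kills} amounts to at most $2dh+1$ linear conditions. So some
non-zero $F$ in the space kills every point of~$Y$.

Since $\K[s]$ is a domain, each point of $Y$ is killed by an irreducible factor of $F$. Thus we may take $F$ to be
squarefree. Write $F=GH$, where $G$ is the product of the irreducible factors $P$ with $\D P=0$. No irreducible
factor $P$ of $H$ divides $\D P$, and so $H$ and $\D H$ are coprime. Differentiating \eqref{kills} shows that
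$\D H$ kills every point that $H$ kills.

Let $(s_0,x_0)$ be incident to more than $3k$ points of $Y$. These points have distinct first coordinates. There
are two cases.

\textbf{Case 1:} More than $k$ of the points are killed by $G$. Setting $s=s_0$ in \eqref{kills}, we see that
$G(s_0,t,x_0)$ has more than $k$ roots, and so it is zero. We have $\D G=0$ and $\deg_xG<p$. Moreover, $G$ has no
factor $s-c$, because $\D(s-c)=1$. By Lemma~\ref{invariantlemma} this case occurs for at most
$dh\leq 2d\abs{Y}/k$ pairs $(s_0,x_0)$.

\textbf{Case 2:} More than $2k$ of the points are killed by $H$. Then $H$ is not constant, and so $\D H\neq 0$. Let
$R$ be either $H$ or $\D H$, and consider
\begin{equation*}
R^*(z,t)=R\bigl(s_0+z,\ t,\ x_0+\Phi(s_0,t)-\Phi(s_0+z,t)\bigr).
\end{equation*}
We have $\deg_tR\leq k+d$. The polynomial $\Phi(s_0,t)-\Phi(s_0+z,t)$ is divisible by $z$, and has degree at most
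$d$ in $t$. Hence the coefficient of $z^j$ in $R^*$ has degree at most $k+(j+1)d$ in~$t$. For
$j<J=\lfloor k/d\rfloor$ this is at most $2k$. On the other hand, $R^*(z,t_0)=0$ for each incident point
$(t_0,y_0)$ killed by $H$, because $x_0+\Phi(s_0,t_0)=y_0$. Therefore $z^J$ divides~$R^*$.

Let $\Lbb=\K(t)$. We have shown that $R\mapsto R^*$ induces a surjection from $\Lbb[s,x]/(H,\D H)$ onto
$\Lbb[z]/(z^J)$. The only maximal ideal that contains its kernel is $(s-s_0,x-x_0)$. By the Chinese remainder
theorem, each pair $(s_0,x_0)$ in this case contributes at least $J$ to the dimension of $\Lbb[s,x]/(H,\D H)$. By
Gauss's lemma $H$ and $\D H$ are coprime in $\Lbb[s,x]$, and so Lemma~\ref{bezout} bounds that dimension by
$dh\cdot h+h(dh+d)\leq 3dh^2$. As $J\geq k/(2d)$, this case occurs for at most
$6d^2h^2/k\leq 24d^2\abs{Y}^2/k^3$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{incthm}]
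Let $I=I(X,Y)>0$. Repeatedly delete the elements of $X$ with fewer than $I/(2\abs{X})$ remaining incidences, and the
elements of $Y$ with fewer than $I/(2\abs{Y})$. Fewer than $I$ incidences are lost, and so non-empty sets $X'$ and
$Y'$ remain. The statement is symmetric in $X$ and $Y$, up to replacing $\Phi(s,t)$ by $-\Phi(t,s)$. So we may
assume that $\abs{X'}/\abs{X}\geq\abs{Y'}/\abs{Y}$.

Put $k=\lfloor I/(7\abs{X})\rfloor$. If $k<d$, then $I\ll d\abs{X}$. Otherwise $I\leq 14k\abs{X}$. If
$kp\leq 2\abs{Y}$, this gives $I\ll\abs{X}\abs{Y}/p$. In the remaining case Lemma~\ref{richlemma} applies to $Y'$,
and yields
\begin{equation*}
\abs{X}\leq\frac{\abs{Y}}{\abs{Y'}}\,\abs{X'}\leq\frac{2d\abs{Y}}{k}+\frac{24d^2\abs{Y}^2}{k^3}.
\end{equation*}
Thus $k\abs{X}\ll d\abs{Y}$ or $(k\abs{X})^3\ll(d\abs{X}\abs{Y})^2$, and the theorem follows.
\end{proof}

\section{Small and large sets}\label{sec_sets}
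Fix an admissible pair $(\circ,f)$, and let $\Gamma$ be the group $(\F_p,+)$ or $\F_p^*$, according to~$\circ$.
Theorems~\ref{smallthm}--\ref{largethm} are trivial if $\abs{A}<2d$. So we may assume that $d<p$. After discarding
$0$ if necessary, we may also assume that $A\subset\Gamma$ and $\abs{A}\geq d$. Put
\begin{equation*}
n=\abs{A},\qquad m=n/d\geq 1.
\end{equation*}
For $U_1,V_1\subset\Gamma$ and $U_2,V_2\subset\F_p$, let $X=U_1\times U_2$ and $Y=V_1\times V_2$. Then
\begin{equation}\label{productinc}
\sum_{a\in A}r_{V_1-U_1}(a)\,r_{V_2-U_2}(f(a))\ll(d\abs{X}\abs{Y})^{2/3}+d\max(\abs{X},\abs{Y})+\abs{X}\abs{Y}/p,
\end{equation}
where $r_{V_1-U_1}$ is taken in the group $\Gamma$. For addition this is Theorem~\ref{incthm} with $\Phi=f(t-s)$.
For multiplication it is Theorem~\ref{incthm} with $\Phi=f(st)$, where $s$ ranges over the inverses of the elements
of~$U_1$. In both cases $\partial_s\partial_t\Phi\neq 0$, because $(\circ,f)$ is admissible and $d<p$.

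Theorem~\ref{manythm} follows by iterating the argument of Elekes, Nathanson and Ruzsa \cite{enr}.
\begin{proof}[Proof of Theorem~\ref{manythm}]
If $V_1=U_1\circ A$ and $V_2=U_2+f(A)$, then $\abs{Y}\geq\abs{X}$, and the left side of \eqref{productinc} equals
$n\abs{X}$. Hence
\begin{equation}\label{elekes}
\abs{Y}\gg\min\bigl(m(n\abs{X})^{1/2},\ m\abs{X},\ pn\bigr).
\end{equation}
Let $z_k=\abs{A^{\circ k}}\abs{k*f(A)}/(nm^2)$. Since $\abs{f(A)}\geq m$, we have $z_k\geq 1/m$ for all $k$. As
$p\geq m^2$, the inequality \eqref{elekes} gives $z_{k+1}\geq c\min(1,\sqrt{z_k})$ with an absolute constant
$0<c\leq 1$. By induction $z_k\geq c^2m^{-2^{1-k}}$.
\end{proof}

For two summands we want to apply Lemma~\ref{sumsetlemma} to both $A$ and $f(A)$. The inequality
\eqref{productinc} suggests that $\lambda_N(A)$ and $\lambda_N(f(A))$ cannot both be large. However, the two maxima
might be due to different parts of $A$, and so we first pass to a subset. The greedy procedure that we use goes
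back to Balog and Wooley \cite{bw}, and close variants appear in \cite{bloom,zhi}. The idea of bounding a product
of third energies is taken from \cite{sw}. The idea of treating the third energy separately from the control, so as
to reach sets of size $p^{2/3}$, is taken from \cite{zhi}.

For $T\subset A$ we compute $\lambda_N(T)$ in the group $\Gamma$. Since $f$ need not be injective, we also need
the version of \eqref{lambdadef} that counts the values of $f$ with multiplicity:
\begin{equation*}
\lambda_N^f(T)=\max_{U,V}\ (\abs{U}\abs{V})^{-2/3}\sum_{a\in T}r_{V-U}(f(a)),
\end{equation*}
where $U,V\subset\F_p$ are non-empty and $\abs{U}\leq N$. It is non-decreasing and subadditive in~$T$.

\begin{lemma}\label{regularlemma}
Let $1\leq N_1,N_2\leq\infty$, and $Q=d^2+\min(n^2/p,\,nN_1N_2/p^2)$. Then every non-empty $A_0\subset A$ has a
subset $A'$ of size $\abs{A'}\gtrsim\abs{A_0}$ such that
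\begin{equation*}
\lambda_{N_1}(A')\,\lambda^f_{N_2}(A')\lesssim Q^{1/3}n.
\end{equation*}
\end{lemma}
\begin{proof}
We first show that every non-empty $R\subset A$ has a non-empty subset $T$ with
\begin{equation}\label{onestep}
\lambda_{N_1}(R)\,\lambda^f_{N_2}(T)\lesssim Q^{1/3}\abs{T}.
\end{equation}
Let $U_1,V_1$ attain the maximum in the definition of $\lambda_{N_1}(R)$. List the elements $a_1,a_2,\dotsc$ of $R$
in decreasing order of $r_{V_1-U_1}$, and choose $j$ that maximizes $j\,r_{V_1-U_1}(a_j)$. Put
$T=\{a_1,\dotsc,a_j\}$ and $\Delta=r_{V_1-U_1}(a_j)$. Comparison with the harmonic series shows that
\begin{equation}\label{witness}
\lambda_{N_1}(R)(\abs{U_1}\abs{V_1})^{2/3}\lesssim\Delta\abs{T}.
\end{equation}
Let $U_2,V_2$ attain the maximum in the definition of $\lambda^f_{N_2}(T)$. Put
$\Sigma=\sum_{a\in T}r_{V_2-U_2}(f(a))$ and $I=\Delta\Sigma$, and let $X$ and $Y$ be as in \eqref{productinc}. Then
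$I$ is at most the left side of \eqref{productinc}. We have $\Delta\leq\min(\abs{U_1},\abs{V_1})$ and
$\Sigma\leq\abs{T}\min(\abs{U_2},\abs{V_2})$. We also have $\Delta\abs{T}\leq\abs{U_1}\abs{V_1}$, and
$\Sigma\leq d\abs{U_2}\abs{V_2}$ because $f$ is at most $d$-to-one. Thus
\begin{equation}\label{trivial}
I\leq\abs{T}\min(\abs{X},\abs{Y})\qquad\text{and}\qquad I\leq d\abs{X}\abs{Y}/\abs{T}.
\end{equation}

We claim that $I^3\ll Q(\abs{X}\abs{Y})^2$. This is immediate if the first term on the right of \eqref{productinc}
is the largest. If the second is the largest, multiply $I\ll d\max(\abs{X},\abs{Y})$ by the two inequalities in
\eqref{trivial}. If the third is the largest, then $I\ll\abs{X}\abs{Y}/p$. By \eqref{trivial} we have both
$I^2\leq n^2\abs{X}\abs{Y}$ and $I\leq nN_1N_2$, and so
\begin{equation*}
I^3\ll\min(n^2/p,\,nN_1N_2/p^2)\,(\abs{X}\abs{Y})^2.
\end{equation*}
This proves the claim, which says that $\Delta\,\lambda^f_{N_2}(T)\ll Q^{1/3}(\abs{U_1}\abs{V_1})^{2/3}$. In view of
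\eqref{witness}, the inequality \eqref{onestep} follows.

Now let $R_1=A_0$. While $R_i$ is non-empty, choose $T_i\subset R_i$ as in \eqref{onestep}, and set
$R_{i+1}=R_i\setminus T_i$. The sets $T_i$ partition $A_0$, and $1\leq\lambda_{N_1}(R_i)\leq n$. So there is a power
of two $\Lambda$ such that the union $A'$ of the sets $T_i$ with $\Lambda\leq\lambda_{N_1}(R_i)<2\Lambda$ has size
$\gtrsim\abs{A_0}$. The set $A'$ is contained in the first of these $R_i$, and so $\lambda_{N_1}(A')<2\Lambda$. By
\eqref{onestep} and subadditivity, $\lambda^f_{N_2}(A')\lesssim Q^{1/3}n/\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{smallthm} and \ref{largethm}]
There is a power of two $\mu\leq d$ such that the fibers of $f|_A$ with size in $[\mu,2\mu)$ cover a set $A_0$ of
size $\gtrsim n$. Put $b=n/\mu$. Then $b\geq m$ and $\abs{f(A_0)}\leq b$.

Apply Lemma~\ref{regularlemma} to $A_0$ with $N_1=N_2=\infty$, and then to the resulting set with $N_1=n$ and
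$N_2=b$. We obtain $A'\subset A_0$ of size $\abs{A'}\gtrsim n$, which satisfies both conclusions by monotonicity.
Let $B$ be the set of values that $f$ takes at least $\abs{A'}/(2b)$ times on $A'$. The other values account for at
most half of $A'$, and so $b\geq\abs{B}\geq\abs{A'}/(4\mu)\gtrsim b$. Moreover,
$\lambda_N(B)\lesssim(b/n)\lambda^f_N(A')$ for every~$N$. Using $d=n/m$ and $b\geq m$, we get
\begin{align}
\bigl(\lambda_\infty(A')\lambda_\infty(B)\bigr)^3&\lesssim b^3(d^2+n^2/p)\ll\frac{n^2b^3}{\min(m^2,p)},
\label{controlproduct}\\
\bigl(\lambda_n(A')\lambda_b(B)\bigr)^3&\lesssim b^3(d^2+n^2b/p^2)\ll\frac{n^2b^4}{\min(m^3,p^2)}.\notag
\end{align}
Apply Lemma~\ref{sumsetlemma} to $A'$ in $\Gamma$ and to $B$ in $(\F_p,+)$, and multiply the results. This gives
\begin{equation*}
(nb)^{63}\lesssim\bigl(\abs{A'\circ A'}\abs{B+B}\bigr)^{29}
\left(\frac{n^2b^4}{\min(m^3,p^2)}\right)^{12}\left(\frac{n^2b^3}{\min(m^2,p)}\right)^{5}.
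\end{equation*}
The powers of $b$ cancel, and we are left with
\begin{equation*}
\abs{A\circ A}\abs{f(A)+f(A)}\gtrsim n\,\min(m^3,p^2)^{12/29}\min(m^2,p)^{5/29}.
\end{equation*}
This is Theorem~\ref{smallthm} for $m\leq\sqrt{p}$, and Theorem~\ref{largethm} for $m\geq\sqrt{p}$.
\end{proof}

\section{Problems and remarks}
\begin{itemize}
\item
Theorem~\ref{manythm} and the example \eqref{garaevexample} suggest the following optimal form of
\eqref{btsum} and \eqref{btprod}, which we can neither prove nor disprove.
\begin{conjecture}
If $(\circ,f)$ is admissible and $\abs{A}\leq\sqrt{p}$, then for every $\veps>0$
\begin{equation*}
\abs{A\circ A}+\abs{f(A)+f(A)}\gg_{d,\veps}\abs{A}^{3/2-\veps}.
\end{equation*}
\end{conjecture}
For real convex sets, Cushman, Demeter and Wu \cite{cdw} improved the exponent $46/29$ to $8/5$. Their argument
uses the ordering of the real line, and we know of no substitute for it in~$\F_p$.

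\item
Improvements of Lemma~\ref{sumsetlemma} transfer directly. Suppose that
$\abs{B+B}\gtrsim\abs{B}(\abs{B}^2/\lambda_\infty(B)^3)^{\alpha}$ holds in all finite abelian groups for some
$0<\alpha\leq 1$. Then \eqref{controlproduct} gives
\begin{equation*}
\abs{A\circ A}\abs{f(A)+f(A)}\gtrsim nb^{1-\alpha}m^{2\alpha}\geq\abs{A}(\abs{A}/d)^{1+\alpha}
\end{equation*}
for $\abs{A}\leq d\sqrt{p}$. We used $\alpha=17/29$, which has a short proof. The recent preprint
\cite[Theorem~2]{realbounds} improves on this value, and the exponent in Theorem~\ref{smallthm} improves with it.

\item
Taking $X=A\times B$ in \eqref{elekes} gives
$\abs{A+A}\abs{f(A)+B}\gg\min(\abs{A}^2\abs{B}^{1/2}/d,\ p\abs{A})$ for $2\leq d<p$. The last problem in
\cite{bt} asks for an estimate of this kind. With a worse dependence on $d$ it also follows from \cite{le}.

\item
The proofs work for finite subsets of any field of characteristic $p>d$, and in characteristic zero with
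$p=\infty$. One only has to replace the maxima that define $\lambda_N$ and $\lambda_N^f$ by suprema, and to choose
sets that attain them up to a factor of two.
\end{itemize}

\end{document}
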